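\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Co}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\const}{{\rm const}}
\newcommand{\tw}{\tilde w}
\newcommand{\Up}{\Upsilon}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\ }
\newcommand{\eop}{\hfill$\Box$\par\medskip}
\begin{document}

\title{\bf The Akhiezer Hankel Determinant and the Strong Szeg\H o Theorem on an Arbitrary Compact Set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen and Its showed that the Hankel determinant of the Akhiezer weight on finitely many intervals is the $\tau$-function of a Schlesinger system, and expressed it through the Riemann $\Theta$-function. We extend both statements to every compact set $E\subset\R$ of positive length, with no condition on its gaps. The $\Theta$-series may then diverge, and is replaced by a monotone limit. We next multiply the weight by a general factor $e^f$ and prove the strong Szeg\H o theorem on $E$ in the sharp form of Golinskii and Ibragimov: a product of two Hankel determinants, divided by an explicit $\Theta$-expression, increases to the exponential of the Dirichlet integral of $f$, finite or not. The error bound is uniform in $E$. The asymptotics of each determinant separately is found for H\"older exponents above $1/2$ and, on finitely many intervals, under a necessary and sufficient condition.
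\end{abstract}

\section{Introduction}

For the Chebyshev weight on $[-1,1]$ the Hankel determinant
\begin{equation}\label{heine}
D_n[W]=\det\Big(\int x^{j+k}W\,dx\Big)_{j,k=0}^{n-1}
=\frac1{n!}\int\prod_{j<k}(x_j-x_k)^2\prod_{j=1}^nW(x_j)\,dx_j,\qquad D_0=1,
\end{equation}
is a power of two. The strong Szeg\H o theorem describes what happens when the weight is multiplied by $e^f$. Its final form, due to Golinskii and Ibragimov \cite{GI} (see \cite{Sim}), is stated on the circle. The Toeplitz determinant of order $n$ with positive symbol $\exp\sum f_ke^{ik\vartheta}$, divided by $e^{nf_0}$, increases to $\exp\sum_{k\ge1}k|f_k|^2$, whether this is finite or not.

Akhiezer \cite{Ak} found the counterpart of the Chebyshev weight for the set obtained by removing $g$ gaps $(\alpha_j,\beta_j)$ from $[-1,1]$, namely
$$
w_+(x)=\frac1\pi\Big(\frac1{1-x^2}\prod_{j=1}^g\frac{x-\alpha_j}{x-\beta_j}\Big)^{1/2}.
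$$
Chen and Its \cite{CI} identified $D_n[w_+]$ with the $\tau$-function of the Schlesinger equations of Magnus \cite{Mag}. By solving a Riemann--Hilbert problem they also obtained the formula, first found in \cite{CL},
\begin{equation}\label{CI}
D_{n+1}[w_+]=2^nC^{n(n+1)}\,\frac{\Theta((n+\frac12)L)}{\Theta(\frac12L)} .
\end{equation}
Here $C$ is the capacity of the set and $L$ is a vector of harmonic measures.

The identification with a $\tau$-function was later extended to all semi-classical weights \cite{BEH}. Asymptotic formulae with a $\Theta$-factor have been proved for multi-cut matrix models by Shcherbina \cite{Sh}, Borot and Guionnet \cite{BG}, and Charlier, Fahs, Webb and Wong \cite{CFWW}. These works treat finitely many intervals and smooth or analytic $f$, with Fisher--Hartwig factors allowed in \cite{CFWW}. For infinitely many gaps, the Szeg\H o theory descending from Widom \cite{Wid} describes or bounds the ratio $D_{n+1}/D_n$, on homogeneous or Parreau--Widom sets \cite{PY,Chr,AZ}. This does not determine $D_n$ within a bounded factor. Theta functions of infinite genus were constructed in \cite{MT,FKT}, under hypotheses which make the series converge.

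In this paper $E$ is {\it any} compact subset of $\R$ with Lebesgue measure $|E|>0$. We put
\begin{equation}\label{s}
s(z)=\exp\Big(\frac12\int_E\frac{dy}{y-z}\Big),\qquad
w(x)=\frac{|s(x+i0)|}{\pi},\quad \tw(x)=\frac1{\pi|s(x+i0)|}\quad(x\in E),
\end{equation}
and $w=\tw=0$ off $E$. For finitely many intervals $w=(1-x)w_+$. We shall show that $D_n[w]$ is the $\tau$-function of a Schlesinger system whose singularities are spread over $E$ (Theorem 1). We shall attach to $E$ a normalized $\Theta$-function $\theta$, and evaluate exactly the determinants of $w$ and of its Bernstein--Szeg\H o deformations (Theorem 2). Formula (\ref{CI}) is recovered in Section 8.

The main result is Theorem 3:
\begin{equation}\label{main}
\frac{D_n[e^fw]\,D_n[e^f\tw]}{\big(2^nC^{n^2}e^{nf(\infty)}\,\theta(nL+\Up(f))\big)^2}
\ \nearrow\ \exp\Big(\frac1{4\pi}\int_{\Co\setminus E}|\nabla f|^2\Big).
\end{equation}
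Here $f$ is extended harmonically off $E$, and $\Up(f)$ is the sequence of its fluxes. If the Dirichlet integral is finite, nothing else is assumed. If it is infinite and there are infinitely many gaps, we need a mild integrability condition, which cannot be omitted. For $E=[-1,1]$ the numerator is a multiple of a Toeplitz determinant of order $2n$, and (\ref{main}) is the Golinskii--Ibragimov theorem for even symbols. The two determinants are separated in Theorem 4.

As in \cite{GI}, the proof combines monotonicity with approximation. The new point is an inequality for finitely many intervals (Proposition 3) in which no constant depends on the set, so that it survives the passage to infinite genus.

\section{The weight and the Schlesinger equations}

Removing a set of zero capacity from $E$ changes neither $w$ nor $C$. We therefore assume that $E$ is the support of its equilibrium measure and, after an affine change, that its extreme points are $\pm1$. The gaps $(\alpha_j,\beta_j)$ are numbered in any order. Since $E$ has no isolated points,
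$$E^{(g)}=[-1,1]\setminus\bigcup_{j\le g}(\alpha_j,\beta_j)$$
consists of $g+1$ intervals. Objects attached to $E^{(g)}$ carry the superscript $(g)$.

\head{Proposition 1.} {\it We have
\begin{equation}\label{herg}
s(z)=1+\int\frac{w(x)\,dx}{x-z},\qquad \frac1{s(z)}=1-\int\frac{\tw(x)\,dx}{x-z}.
\end{equation}
For $1<t<2$ both weights lie in $L^t(-1,1)$, and $w^{(g)}\to w$, $\tw^{(g)}\to\tw$ weakly in this space.}

\head{Proof.} In the upper half-plane $0<\arg s<\pi/2$, with boundary values $\frac\pi21_E$ a.e. So $F=(e^{-i\pi/4}s)^{\pm1}$ satisfies $|F|^t\le {\rm Re}\,F^t/\cos(\pi t/4)$ and $|F(i)|\le e$. Transplanted to the disc, $s^{\pm1}$ therefore lie in $H^t$, with norms bounded independently of $E$. Hence the Herglotz measures of $s$ and $-1/s$ are absolutely continuous, which gives (\ref{herg}), and the weights are uniformly bounded in $L^t$. Weak convergence follows because $s^{(g)}\to s$ off $[-1,1]$. \eop

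Let $P_n$ be the monic orthogonal polynomials of $w$, let $h_n=\int P_n^2w\,dx$, and let $\tilde P_n$ be the polynomial part of $sP_n$ at infinity. By (\ref{herg}) and orthogonality,
\begin{equation}\label{pade}
\tilde P_n-sP_n=h_nz^{-n-1}(1+O(1/z)).
\end{equation}
Fix $n\ge1$ and put
$$
N=\begin{pmatrix}P_n&\tilde P_n\\ P_{n-1}/h_{n-1}&\tilde P_{n-1}/h_{n-1}\end{pmatrix},\qquad
\Phi=N\begin{pmatrix}s&0\\0&1\end{pmatrix}\begin{pmatrix}0&-1\\1&1\end{pmatrix}.
$$
Then $\Phi=(I+O(1/z))\,{\rm diag}(z^n,z^{-n})$. Thus $\det N=1$, and $M=N\,{\rm diag}(1,0)N^{-1}$ is a matrix polynomial. Let $v$ be a smooth real function, deform $E$ into $\{x+tv(x):x\in E\}$, and denote by a dot the derivative at $t=0$.

\head{Theorem 1.} {\it For every $E$,
\begin{align}
\dot M(x)+v(x)M'(x)&=\frac12\int_E\partial_y\Big(\frac{v(x)-v(y)}{x-y}\,[M(y),M(x)]\Big)dy,\label{schl}\\
\frac{\dot D_n[w]}{D_n[w]}&=\frac18\iint_{E\times E}\partial_x\partial_y\Big(\frac{v(x)-v(y)}{x-y}\big(\tr M(x)M(y)-1\big)\Big)dx\,dy.\label{tau}
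\end{align}}

\head{Proof.} From (\ref{s}),
$$\frac{s'}s=\frac12\int_E\partial_y\frac1{z-y}\,dy,\qquad \frac{\dot s}s=-\frac12\int_E\partial_y\frac{v(y)}{z-y}\,dy.$$
Both $\Phi'\Phi^{-1}=N'N^{-1}+Ms'/s$ and $\dot\Phi\Phi^{-1}=\dot NN^{-1}+M\dot s/s$ are $O(1/z)$. Taking polynomial parts,
$$
N'N^{-1}(x)=\frac12\int_E\partial_y\frac{M(y)-M(x)}{x-y}dy,\quad
\dot NN^{-1}(x)=-\frac12\int_E\partial_y\Big(v(y)\frac{M(y)-M(x)}{x-y}\Big)dy.
$$
Since $M'=[N'N^{-1},M]$ and $\dot M=[\dot NN^{-1},M]$, this proves (\ref{schl}).

Let $K_n=\sum_{k<n}P_k^2/h_k=(P_{n-1}P_n'-P_nP_{n-1}')/h_{n-1}$. The moments of $w$ are $-\frac1{2\pi i}\oint z^ks\,dz$, taken over a large circle. Hence
$$\frac{\dot D_n}{D_n}=-\frac1{2\pi i}\oint K_n\dot s\,dz=\frac12\int_E(vH)'dx,$$
where $H$ is the polynomial part of $sK_n$. By (\ref{pade}),
$$
H(x)=\frac{\tilde P_{n-1}P_n'-\tilde P_nP_{n-1}'}{h_{n-1}}=\tr(MN'N^{-1})=\frac12\int_E\partial_y\frac{\tr M(x)M(y)-1}{x-y}\,dy .
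$$
Substituting, and symmetrizing in $x$ and $y$, we get (\ref{tau}). \eop

\head{Remark 2.1} Suppose that $E$ has finitely many end points $\delta_j$, with signs $\epsilon_j=1$ at right ends and $\epsilon_j=-1$ at left ends. The integrals then become sums. Equation (\ref{schl}) gives the Schlesinger system for the residues $\frac12\epsilon_jM(\delta_j)$, and (\ref{tau}) says that its $\tau$-function is $D_n[w]\prod_{j<k}|\delta_j-\delta_k|^{\epsilon_j\epsilon_k/4}$. This is Theorem 2 of \cite{CI} for the weight $w$, with the factor independent of $n$ made explicit.

\section{The Dirichlet integral}

Let $\Omega=\overline{\Co}\setminus E$. Let $G(z,\zeta)$ be its Green function, $G(z)=G(z,\infty)$, and
$$c(\zeta)=\lim_{z\to\zeta}e^{-G(z,\zeta)}/|z-\zeta|.$$
Let $\rho_z$ be harmonic measure, so that $\rho=\rho_\infty$ is the equilibrium measure. A real $f\in L^1(\rho)$ is always extended to $\Omega$ by $f(z)=\int f\,d\rho_z$. We put
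$$
Q(f)=\frac1{4\pi}\int_\Omega|\nabla f|^2\in[0,\infty],\qquad
\Up_j(f)=-\frac1{4\pi}\oint_{\Gamma_j}\partial_\nu f\,|dz| .
$$
Here $\Gamma_j$ is a counterclockwise circle through $-2$ and the midpoint of the $j$th gap, and $\nu$ is the outer normal. The bilinear form of $Q$ is written $Q(\cdot,\cdot)$. We use two standard facts of potential theory (see \cite{Lan}).

First, harmonic extension is transitive: on a subdomain of $\Omega$, the extended $f$ is the harmonic extension of its values on the boundary of that subdomain. Applied to $\Omega^{(g)}$, this shows that $f|_{E^{(g)}}\in L^1(\rho^{(g)})$ has the same extension as $f$, the same $Q$, and the same $\Up_1,\dots,\Up_g$. Applied to a half-plane, it shows that $f$ is defined a.e.\ on $\R$ and, by Douglas's formula, that
\begin{equation}\label{doug}
Q(f)=\frac1{4\pi^2}\iint_{\R^2}\Big(\frac{f(x)-f(y)}{x-y}\Big)^2dx\,dy .
\end{equation}

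Second, we have Dirichlet's principle. Let $\chi$ be continuous on the sphere, with $\nabla\chi\in L^2$ and $\chi=f$ on $E$. Then $Q(f)\le\frac1{4\pi}\int|\nabla\chi|^2$, and $\int_\Omega\nabla(\chi-f)\cdot\nabla h=0$ for every harmonic $h$ on $\Omega$ with finite Dirichlet integral. In particular, for $\beta>1/2$ and with a constant independent of $E$,
\begin{equation}\label{hold}
Q(\varphi|_E)\le\const\,\|\varphi\|^2_{C^\beta[-1,1]} .
\end{equation}

We call a real $f\in L^1(\rho)$ {\it admissible} if $e^f\in L^t(-1,1)$ for some $t>2$. When there are finitely many gaps we ask only that $e^fw$ and $e^f\tw$ be integrable. Every $f\in L^1(\rho)$ which is bounded above is admissible. So is every $f$ with $Q(f)<\infty$: by (\ref{doug}) it has vanishing mean oscillation, and the John--Nirenberg inequality applies.

Let $\omega_j(z)=\rho_z([-1,\alpha_j])$, $\omega=(\omega_1,\omega_2,\dots)$ and $L=\omega(\infty)$. For $\zeta\in\Co\setminus E$ let $p_\zeta(x)=-\log|x-\zeta|^2$ on $E$. Its extension is
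$$p_\zeta(z)=-2\log|z-\zeta|-2G(z,\zeta)+2G(z).$$
Let $\mathcal H$ be the Hilbert space, modulo constants, of real harmonic functions $h$ on $\Omega$ with $h(\bar z)=h(z)$ and $Q(h)<\infty$.

\head{Lemma 1.} {\it For $h\in\mathcal H$ we have $Q(h,p_\zeta)=h(\zeta)-h(\infty)$ and $Q(h,\omega_j)=\Up_j(h)$. Moreover,
\begin{equation}\label{pz}
\begin{gathered}
p_\zeta(\infty)=-2G(\zeta)-2\log C,\qquad \Up(p_\zeta)=\omega(\zeta)-L,\\
Q(p_\zeta)=2\log c(\zeta)+4G(\zeta)+2\log C .
\end{gathered}
\end{equation}}

\head{Proof.} Being even across $\R$, $h$ belongs to $W^{1,2}$ on the whole sphere. Let $\chi$ be $-\log|z-\zeta|^2$, smoothed radially about $\zeta$ in small neighbourhoods of $\zeta$ and $\infty$. Then $4\pi Q(h,p_\zeta)=-\int h\Delta\chi=4\pi(h(\zeta)-h(\infty))$ by the mean value property. For $\omega_j$, take $\chi=1$ inside $\Gamma_j$ and $\chi=0$ outside a slightly larger circle, and use Green's formula. The choices $h=\omega_j$ and $h=p_\zeta$, with the formula for $p_\zeta(z)$, give (\ref{pz}). \eop

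Let $\mathcal V$ be the real span of the functions $p_\zeta=p_{\bar\zeta}$ with $\zeta\notin\R$. Let $\mathcal B_n$ be the set of sums of at most $n$ of them, and $\mathcal B=\bigcup\mathcal B_n$. For any $f\in L^1(\rho)$ and $p=\sum c_ip_{\zeta_i}\in\mathcal V$ we define, in agreement with Lemma 1,
$$Q(f,p)=\sum c_i\big(f(\zeta_i)-f(\infty)\big).$$

\head{Lemma 2.} {\it The set $\mathcal B$ is dense in $\mathcal H$, and for every $f\in L^1(\rho)$,
$$\sup_{p\in\mathcal B}\big(2Q(f,p)-Q(p)\big)=Q(f).$$}

\head{Proof.} We first prove this with $\mathcal V$ in place of $\mathcal B$. By Lemma 1, $\mathcal V$ is dense, which settles the case $Q(f)<\infty$. Conversely, if the supremum is finite, then $Q(f,\cdot)$ is a bounded functional, represented by some $h\in\mathcal H$. Lemma 1 shows that $f-h$ is constant, so $Q(f)<\infty$.

Now let $p=\sum c_ip_{\zeta_i}\in\mathcal V$. Take a closed elliptic neighbourhood $U$ of $[-1,1]$ containing no $\zeta_i$, and put $q=\prod(z-\zeta_i)^{c_i}$ and $\chi=-\log|q|^2$. Green's formula outside $U$ gives
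$$Q(f,p)=\frac1{4\pi}\oint_{\partial U}(f\partial_\nu\chi-\chi\partial_\nu f)\,|dz|,$$
and the right side is unchanged when a constant is added to $\chi$. By Runge's theorem there are polynomials $q_k\to q$ uniformly near $U$, and we may move their zeros off $\R$. Then $-\log|q_k|^2=p_k+\const$ on $E$, with $p_k\in\mathcal B$. The last formula gives $Q(f,p_k)\to Q(f,p)$, and (\ref{hold}) gives $Q(p_k-p)\to0$. \eop

\section{The $\Theta$-function of a compact set}

For a positive definite real $g\times g$ matrix $Y$ put
$$
\Theta(\xi;Y)=\sum_{k\in\Z^g}e^{-\pi k\cdot Yk+2\pi ik\cdot\xi},\qquad \theta(\xi;Y)=\frac{\Theta(\xi;Y)}{\Theta(0;Y)} .
$$
Part (ii) of the next lemma is due to Fr\"ohlich and Park \cite{FP} and to Regev and Stephens-Davidowitz \cite{RS}. Its proof is Ginibre's method of duplicate variables.

\head{Lemma 3.} {\it Let $\xi,\eta\in\R^g$.

(i) $0<\theta(\xi;Y)\le1$.

(ii) If $Y'\ge Y$, then $\theta(\xi;Y')\ge\theta(\xi;Y)$. Deleting a coordinate of $\xi$, with the corresponding row and column of $Y$, does not decrease $\theta$.

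(iii) If $|k\cdot\eta|^2\le\varepsilon^2\,k\cdot Yk$ for all $k\in\R^g$, then $|\theta(\xi+\eta;Y)-\theta(\xi;Y)|\le\sqrt{2\pi}\,\varepsilon$.}

\head{Proof.} We have $\theta(\xi;Y)={\mathbb E}\cos2\pi k\cdot\xi$, where $k\in\Z^g$ has probability proportional to $e^{-\pi k\cdot Yk}$. By Poisson summation, $\Theta(\xi;Y)$ is proportional to $\sum_me^{-\pi(m-\xi)\cdot Y^{-1}(m-\xi)}$. Pairing $m$ with $-m$ gives $\theta(\xi;Y)\ge e^{-\pi\xi\cdot Y^{-1}\xi}$, and (i) follows. In (iii) we have $\eta\cdot Y^{-1}\eta\le\varepsilon^2$, so the square of the difference is at most
$${\mathbb E}|e^{2\pi ik\cdot\eta}-1|^2=2(1-\theta(\eta;Y))\le2\pi\varepsilon^2.$$

For (ii), let $l$ be an independent copy of $k$, and let $\varphi(a)=\sin(\pi a\cdot\xi)\sin(\pi a\cdot\eta)$. The covariance of $\cos2\pi k\cdot\xi$ and $\cos2\pi k\cdot\eta$ equals $2\,{\mathbb E}\,\varphi(k+l)\varphi(k-l)$. This is a positive multiple of
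$$\sum_{e\in\{0,1\}^g}\Big(\sum_{a\in e+2\Z^g}\varphi(a)e^{-\pi a\cdot Ya/2}\Big)^2\ge0 .$$
Since $e^{-\pi k\cdot(Y'-Y)k}$ is a Gaussian average of $\cos2\pi k\cdot\eta$ over $\eta$, it too has nonnegative covariance with $\cos2\pi k\cdot\xi$. This is the first assertion. The second follows by letting a diagonal entry tend to infinity. \eop

The period matrix of $E$ is $iY$, where
$$Y_{jk}=2\pi Q(\omega_j,\omega_k)=2\pi\Up_j(\omega_k).$$
Its finite sections $Y|_m$ are positive definite, because $E$ is the support of $\rho$. By Lemma 3(ii), the decreasing limit
\begin{equation}\label{theta}
\theta(\xi)=\lim_{m\to\infty}\frac{\Theta(\xi|_m;Y|_m)}{\Theta(0;Y|_m)}\in[0,1]
\end{equation}
exists for every real sequence $\xi$, and does not depend on the numbering of the gaps. For finitely many gaps we set $\theta(\xi)=\theta(\xi;Y)$.

\head{Proposition 2.} {\it Let $E$ have infinitely many gaps. Let $\eta$ be a real sequence, and take finitely many $c_i\in\R$ and $\zeta_i\in\Omega$. Put $\xi=\eta+\sum c_i\omega(\zeta_i)$ and $\xi^{(g)}=\eta|_g+\sum c_i\omega^{(g)}(\zeta_i)$. Then $\theta^{(g)}(\xi^{(g)})\to\theta(\xi)$.}

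\head{Proof.} The domains $\Omega^{(g)}$ exhaust $\Omega$. So $G^{(g)}$ increases to $G$, and harmonic extensions of continuous functions converge locally uniformly. Thus $\xi^{(g)}\to\xi$ and $Y^{(g)}\to Y$ entrywise. For fixed $m$, Lemma 3(ii) gives
$$\theta^{(g)}(\xi^{(g)})\le\theta(\xi^{(g)}|_m;Y^{(g)}|_m)\to\theta(\xi|_m;Y|_m).$$
Hence the upper limit is at most $\theta(\xi)$.

For the lower limit, take $k\in\R^g$, $\zeta\in\Omega^{(g)}$ and $g'>g$. Put $h=k\cdot\omega^{(g)}$ and $V=G^{(g')}(\cdot,\zeta)-G^{(g)}(\cdot,\zeta)$. The function $V$ is continuous on the sphere, harmonic in $\Omega^{(g)}$ and zero on $E^{(g')}$, and $-\Delta V=2\pi(\rho^{(g)}_\zeta-\rho_\zeta^{(g')})$. Therefore
$$
\int\nabla h\cdot\nabla V=2\pi\,k\cdot\big(\omega^{(g)}(\zeta)-\omega^{(g')}(\zeta)|_g\big),\qquad \int|\nabla V|^2=2\pi V(\zeta),
$$
while $\int|\nabla h|^2=2k\cdot Y^{(g)}k$. Applying the Cauchy--Schwarz inequality and letting $g'\to\infty$, we find
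$$\big|k\cdot(\omega^{(g)}(\zeta)-\omega(\zeta)|_g)\big|^2\le\varepsilon_g^2\;k\cdot Y^{(g)}k,\qquad \pi\varepsilon_g^2=(G-G^{(g)})(\zeta,\zeta)\to0 .$$
By Lemma 3(iii), $\theta^{(g)}(\xi^{(g)})=\theta(\xi|_g;Y^{(g)})+o(1)$. Finally, $Y^{(g)}\ge Y|_g$ by Dirichlet's principle, so that $\theta(\xi|_g;Y^{(g)})\ge\theta(\xi|_g;Y|_g)\ge\theta(\xi)$. \eop

We can now define the quantities which enter our formulae:
\begin{equation}\label{Z}
Z_n(f)=2^nC^{n^2}e^{nf(\infty)}\,\theta\big(nL+\Up(f)\big),\qquad \ell(f)=-\frac14\int_Ef'(x)\,dx .
\end{equation}
The second is used only for restrictions to $E$ of $C^1$ functions, the derivative being taken along $E$. Note that $\ell(p_\zeta)=\log|s(\zeta)|$.

\section{An extremal problem on finitely many intervals}

In this section $E$ has $g$ gaps, numbered from left to right, and $\zeta\notin\R$ is fixed. The domain $\Omega$ is one sheet of the curve $y^2=(z^2-1)\prod(z-\alpha_j)(z-\beta_j)$. On this curve $s=(z-1)\prod(z-\alpha_j)/y$ has degree $g+1$, with zeros $1,\alpha_1,\dots,\alpha_g$. Take the $a$-cycles over the gaps and the $b$-cycles along the $\Gamma_j$. The Abel map $u$ based at $1$ then satisfies
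$$u+\bar u=\omega\quad\mbox{in }\Omega,$$
and it gains $-iYe_j$ along $\Gamma_j$, where $e_j$ is the $j$th unit vector. The involution $P\mapsto P^*$ changes the signs of $u$ and $s$.

We use Riemann's theorem \cite{FK} in the following form. If $\theta(u(P)-e)$ does not vanish identically, then its zeros form the unique positive divisor $\mathcal D$ of degree $g$ with $u(\mathcal D)+\mathcal K\equiv e$, where $\mathcal K$ is a constant vector.

The points $u(\alpha_k)\equiv\frac12\sum_{j\ge k}e_j+\frac i2Ye_k$ are odd half-periods. Hence the zeros of $\theta(u(P))$ are the $\alpha_k$ (cf.\ \cite[Remark 8.3]{CI}), and $\mathcal K\equiv-\sum u(\alpha_k)$. For $P_0$ not a branch point, $\theta(u(P)+u(P_0))$ does not vanish at $P_0^*$. So the theorems of Abel and Riemann give the equality of divisors
\begin{equation}\label{div}
\mbox{zeros of }s(P)-s(P_0)\ =\ P_0+\mbox{zeros of }\theta(u(P)+u(P_0)).
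\end{equation}

Let $\gamma=\exp(\frac14\int_E\frac{dy}{y-z})$, so that $\gamma^2=s$. On the upper and lower sides of $E$ we have $\bar\gamma=\mp i\gamma$. Consider multivalued meromorphic functions $\phi$ on $\Omega$ which vanish at infinity and are $O(|\gamma|+|\gamma|^{-1})$ near $E$. We say that $\phi$ has {\it character} $\xi\in\R^g$ if it is multiplied by $e^{-2\pi i\xi_j}$ along $\Gamma_j$. Put
$$\|\phi\|^2=\frac1{2\pi}\oint|\phi|^2|dz|,$$
the integral being over both sides of $E$. If $\phi$ and $\psi$ have opposite characters and $\phi\psi$ has no pole except $\zeta$, the residue theorem gives
\begin{equation}\label{cs}
|\res_\zeta\phi\psi|\le\|\phi\|\,\|\psi\| .
\end{equation}
The Blaschke factor $b_\zeta$, defined by $|b_\zeta|=e^{-G(\cdot,\zeta)}$, has character $\omega(\zeta)$.

The following extremal problem is of Widom's type \cite{Wid}, and its solution is Fay's Szeg\H o kernel \cite[Chapters 2 and 6]{Fay}. We include a proof in our normalization.

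\head{Lemma 4.} {\it Let $\phi$ have character $\xi$, and be holomorphic except for at most a simple pole at $\zeta$. Then
$$\|\phi\|^2\ge\kappa(\xi)\,|\res_\zeta\phi|^2,\qquad \kappa(\xi)=c(\zeta)\frac{\theta(\xi+\omega(\zeta))}{\theta(\xi)},$$
with equality for the function $\phi_\xi$ defined below.}

\head{Proof.} Put
\begin{align*}
\phi_\xi(z)&=\frac{s(z)+s(\zeta)}{2\gamma(z)\gamma(\zeta)(z-\zeta)}\;\frac{\theta(u(z)-u(\zeta)-\xi)}{\theta(u(z)-u(\zeta))\,\theta(\xi)},\\
\psi_\xi(z)&=\frac{s(z)-s(\bar\zeta)}{2\gamma(z)\gamma(\bar\zeta)(z-\bar\zeta)}\;\frac{\theta(u(z)+\overline{u(\zeta)}+\xi)}{\theta(u(z)+\overline{u(\zeta)})\,\theta(\xi)} .
\end{align*}
By (\ref{div}) with $P_0=\zeta^*$ and $P_0=\bar\zeta$, the zeros of the $\theta$-functions in the denominators cancel. Thus $\phi_\xi$ has character $\xi$ and a single pole, at $\zeta$, with residue $1$. The function $\psi_\xi$ is holomorphic, with character $-\xi$. On $E$ we have $\bar u\equiv-u$ modulo $\Z^g$, whence
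\begin{equation}\label{conj}
\overline{\phi_\xi}=\mp i\psi_\xi\quad\mbox{on the upper and lower sides of }E .
\end{equation}
It follows that
$$\|\psi_\xi\|^2=\|\phi_\xi\|^2=\frac1{2\pi i}\oint_{\partial\Omega}\phi_\xi\psi_\xi\,dz=\psi_\xi(\zeta)=c_0\frac{\theta(\xi+\omega(\zeta))}{\theta(\xi)}=:\kappa_0(\xi),$$
where $c_0>0$ does not depend on $\xi$. Now (\ref{cs}) with $\psi=\psi_\xi$ proves the lemma with $\kappa_0$ in place of $\kappa$.

It remains to find $c_0$. Let $\xi'=-\xi-\omega(\zeta)$, so that $\kappa_0(\xi)\kappa_0(\xi')=c_0^2$. Applying (\ref{cs}) to $\phi_\xi$ and $b_\zeta\phi_{\xi'}$ gives $c(\zeta)\le c_0$. The inequality just proved, applied to $\psi_\xi/b_\zeta$, which has character $\xi'$, gives $\kappa_0(\xi)\ge\kappa_0(\xi')\kappa_0(\xi)^2/c(\zeta)^2$. That is, $c(\zeta)\ge c_0$. \eop

\head{Proposition 3.} {\it Let $f$ be admissible and $n\ge0$. Put
$$
\lambda=\frac{D_{n+1}[e^{f+p_\zeta}w]}{D_n[e^fw]},\quad
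\tilde\lambda=\frac{D_{n+1}[e^{f+p_\zeta}\tw]}{D_n[e^f\tw]},\quad
\mu=\frac{Z_{n+1}(f+p_\zeta)}{Z_n(f)}\,e^{Q(f,p_\zeta)+\frac12Q(p_\zeta)} .
$$
Then $\lambda\tilde\lambda\ge\mu^2$. If $f=p_{\zeta_1}+\dots+p_{\zeta_n}$ with $\zeta_i\notin\R$, then $\lambda=\mu e^{\ell(p_\zeta)}$ and $\tilde\lambda=\mu e^{-\ell(p_\zeta)}$.}

\head{Proof.} All three quantities converge under truncation of $f$, so we may take $f$ bounded. Let $F$ be the bounded multivalued holomorphic function with $|F|^2=e^{f-2nG}$. It has a zero of order $n$ at infinity, and its character is $\xi=nL+\Up(f)$. From (\ref{pz}) and (\ref{Z}),
$$\mu=2|F(\zeta)|^2\kappa(\xi).$$

Compute $D_{n+1}$ as the Gram determinant of $1,\,(x-\zeta),\,(x-\zeta)x,\dots,(x-\zeta)x^{n-1}$. This shows that $\lambda$ is the minimum of $\int|A|^2e^{f+p_\zeta}w\,dx$ over complex polynomials $A$ of degree at most $n$ with $A(\zeta)=1$. The same holds for $\tilde\lambda$ and $\tw$.

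For polynomials $A,\tilde A$ of degree at most $n$ put
\begin{equation}\label{phi}
\phi=\Big(\gamma A+\frac{\tilde A}\gamma\Big)\frac{F}{z-\zeta},\qquad a=\gamma(\zeta)A(\zeta),\quad\tilde a=\frac{\tilde A(\zeta)}{\gamma(\zeta)},\quad\sigma=|s(\zeta)| .
\end{equation}
The cross terms in $\|\phi\|^2$ cancel between the two sides of $E$, because $\bar\gamma/\gamma=\mp i$. Therefore
\begin{equation}\label{n1}
\|\phi\|^2=\int\big(|A|^2w+|\tilde A|^2\tw\big)e^{f+p_\zeta}dx\ \ge\ |a|^2\lambda/\sigma+|\tilde a|^2\sigma\tilde\lambda ,
\end{equation}
and equality can be attained for any prescribed $a,\tilde a$. On the other hand, Lemma 4 gives
\begin{equation}\label{n2}
\|\phi\|^2\ge\tfrac12\mu\,|a+\tilde a|^2 .
\end{equation}
Taking $a=(\sigma/\lambda)^{1/2}$ and $\tilde a=(\sigma\tilde\lambda)^{-1/2}$, we obtain $2\ge2\mu a\tilde a$. This is $\lambda\tilde\lambda\ge\mu^2$.

For the second assertion we follow Akhiezer's construction, in the form of the $\sigma_1$ problem of \cite{CI}. Here $F=B/q$, where $q=\prod(z-\zeta_i)$ and $B=\prod b_{\zeta_i}$. The functions
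$$R=\gamma\phi_\xi\,(z-\zeta)\,q/B,\qquad R_1=-\gamma\psi_\xi\,(z-\bar\zeta)\,\overline{q(\bar z)}\,B$$
are single-valued and holomorphic in $\Co\setminus E$. They are $O(z^n)$ at infinity and $O(1+|s|)$ near $E$. By (\ref{conj}), $R_1=\bar R$ on both sides of $E$. So $R_2(z)=\overline{R_1(\bar z)}$ satisfies
$$R_2(x\pm i0)=R(x\mp i0),\qquad R_2(\zeta)=0 .$$
Consequently $\tilde A=(R+R_2)/2$ and $A=(R-R_2)/(2s)$ have no jump across $E$. They grow at most like an inverse square root at the end points, so they are polynomials of degree at most $n$.

Thus $\phi_\xi$ has the form (\ref{phi}), and $R_2(\zeta)=0$ means that $a=\tilde a$. This value is not zero, since $\phi_\xi$ has a pole. For $\phi_\xi$ there is equality in (\ref{n2}), and (\ref{n1}) yields
$$2\mu\ge\lambda/\sigma+\sigma\tilde\lambda\ge2(\lambda\tilde\lambda)^{1/2}\ge2\mu .$$
Hence $\lambda/\sigma=\sigma\tilde\lambda=\mu$. \eop

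\section{The strong Szeg\H o theorem}

We return to an arbitrary compact set $E$ of positive length.

\head{Theorem 2.} {\it Let $r$ be a real polynomial of degree at most $2n$, positive on $E$, and let $f=-\log r$. Then
\begin{equation}\label{exact}
D_n[e^fw]=Z_n(f)\,e^{\frac12Q(f)+\ell(f)},\qquad D_n[e^f\tw]=Z_n(f)\,e^{\frac12Q(f)-\ell(f)} .
\end{equation}}

\head{Proof.} Suppose first that there are finitely many gaps. Induction on $n$, by Proposition 3, proves (\ref{exact}) for $f=p_{\zeta_1}+\dots+p_{\zeta_n}$ with $\zeta_i\notin\R$. Adding a constant to $f$ multiplies both sides by the same factor. So (\ref{exact}) holds on the open set of those $r$ of degree $2n$ which are positive on $\R$. The polynomials allowed in the theorem form an open convex cone, on which $r\mapsto-\log r\in C^1(E)$ is real analytic. Both sides are therefore real analytic on the cone, and agree throughout it.

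In general, $f=\const+\frac12\sum p_{\zeta_i}$, where the $\zeta_i\in\Omega$ are the zeros of $r$. Apply (\ref{exact}) to $E^{(g)}$ and let $g\to\infty$. The determinants converge by Proposition 1, and the $\theta$-factor by (\ref{pz}) and Proposition 2. The quantities $C$, $f(\infty)$, $\ell(f)$ and $Q(f)=\frac12\sum(f(\zeta_i)-f(\infty))$ converge as well. \eop

For admissible $f$ put
$$S_n(f)=\log\frac{D_n[e^fw]\,D_n[e^f\tw]}{Z_n(f)^2},$$
with the value $+\infty$ if $Z_n(f)=0$.

\head{Theorem 3.} {\it Let $E\subset\R$ be any compact set of positive length, and let $f$ be admissible. Then
$$0\le S_0(f)\le S_1(f)\le\cdots,\qquad\lim_{n\to\infty}S_n(f)=Q(f)\in[0,\infty].$$
If $Q(f)<\infty$, in which case admissibility is automatic, then
\begin{equation}\label{rate}
0\le Q(f)-S_n(f)\le Q\big(f+\log|q|^2\big)
\end{equation}
for every complex polynomial $q$ of degree at most $n$ with no zeros on $E$.}

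\head{Proof.} We claim that
\begin{equation}\label{three}
S_n(f)\le S_{n+1}(f),\qquad 2Q(f,p)-Q(p)\le S_n(f)\le Q(f)\quad(p\in\mathcal B_n).
\end{equation}
The choice $p=0$ and Lemma 2 then give the first assertion. For $q$ without real zeros, (\ref{rate}) restates the two bounds in (\ref{three}), and real zeros are reached by continuity.

{\it 1. Finitely many gaps.} Proposition 3 says that
\begin{equation}\label{step}
S_{n+1}(f+p_\zeta)\ge S_n(f)+2Q(f,p_\zeta)+Q(p_\zeta).
\end{equation}
Adding a constant to $f$ does not change $S_n$, and $p_\zeta+\log|\zeta|^2\to0$ in $C^1(E)$ as $\zeta\to\infty$. In this limit (\ref{step}) gives the monotonicity.

Let $p$ be a sum of $m\le n$ functions $p_\zeta$. Applying (\ref{step}) $m$ times, starting from $f-p$, we find
$$S_n(f)\ge S_m(f)\ge S_0(f-p)+2Q(f-p,p)+Q(p)\ge2Q(f,p)-Q(p).$$
The last step holds because $S_0(f-p)=-2\log\theta(\Up(f-p))\ge0$.

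For the upper bound let $Q(f)<\infty$. By Lemma 2 there are $f_k\in\mathcal B+\R$ with $Q(f-f_k)\to0$ and $f_k(\infty)=f(\infty)$. By Lemma 1, $\Up(f_k)\to\Up(f)$ and $f_k(i)\to f(i)$. With (\ref{doug}) this gives $f_k\to f$ in $L^2(\R,dx/(1+x^2))$, hence a.e.\ along a subsequence. Monotonicity and Theorem 2 show that $S_n(f_k)\le Q(f_k)$. Fatou's lemma in (\ref{heine}) now gives $S_n(f)\le Q(f)$.

{\it 2. Infinitely many gaps.} Apply (\ref{three}) on $E^{(g)}$ to the harmonically extended $f$, which is admissible there by Proposition 1. As noted in Section 3, the numbers $f(\infty)$, $Q(f)$, $Q(f,p)$ and $\Up_j(f)$ do not depend on $g$. The moments converge by Proposition 1, since $e^f\in L^t$ with $t>2$. The $\theta$-factor converges by Proposition 2 with $\eta=\Up(f)$. Finally, $C^{(g)}\to C$, and $Q^{(g)}(p)\to Q(p)$ as in the proof of Theorem 2. So (\ref{three}) holds for $E$. \eop

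\head{Remark 6.1} Admissibility cannot be omitted. Let $E$ be the union of $[-1,0]$ and the ternary Cantor set built on $[\frac12,1]$, and let $f=2\log|x-\frac12|-2\log|x-1|$. This set is regular, so the same formula gives the harmonic extension. Hence $Q(f)=\infty$, $f(\infty)=0$ and $\Up_j(f)\in\Z$, so that $Z_n(f)=Z_n(0)$. But the weights live on $[-1,0]$, where $f$ is smooth and negative. Thus $S_n(f)<S_n(0)=0$ for all $n\ge1$.

\head{Remark 6.2} As in \cite{GI}, adding a singular measure $\mu_s\ne0$ on $E$ to either weight makes the limit infinite. Indeed, the determinant is multiplied by at least $1+\int K_n\,d\mu_s$, where $K_n$ is the diagonal of the Christoffel--Darboux kernel of that weight. It increases to infinity everywhere, because the weight has no atoms.

\section{Separating the two determinants}

A single determinant contains the edge term $\ell(f)$, which has no meaning for rough $f$. We replace it by
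$$\ell_n(f)=\frac12\int f\,\big(K_nw-\tilde K_n\tw\big)\,dx,$$
where $K_n=\sum_{k<n}P_k^2/h_k$ and $\tilde K_n$ is the same sum for $\tw$.

\head{Theorem 4.} {\it The relation
\begin{equation}\label{single}
\lim_{n\to\infty}\Big(\log\frac{D_n[e^fw]}{Z_n(f)}-\ell_n(f)\Big)=\frac12Q(f)
\end{equation}
holds in each of the following cases:

(i) $E$ is arbitrary and $f$ is H\"older continuous with exponent greater than $1/2$;

(ii) $E$ has finitely many gaps and $f$ is any admissible function. In this case the limit is finite if and only if $Q(f)<\infty$.

\noindent For $f\in C^1[-1,1]$ one may replace $\ell_n(f)$ by $\ell(f)$, and the convergence is uniform in $E$.}

\head{Proof.} Put $\Lambda_n(f)=\log D_n[e^fw]$, and let a tilde refer to $\tw$ throughout. By (\ref{heine}) and H\"older's inequality, $\Lambda_n$ is convex. Let $p=-\log|q|^2\in\mathcal B$ with $\deg q=m\le n$. The derivative of $\Lambda_n$ at $p$ is the functional $d_n^p(h)=\int hKw\,dx$, where $K$ is the diagonal of the reproducing kernel of $\{A/q:\deg A<n\}\subset L^2(w)$. Put $\ell_n^p=\frac12(d_n^p-\tilde d_n^p)$, so that $\ell_n^0=\ell_n$.

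By Theorem 2, $\Lambda_n-\tilde\Lambda_n=2\ell$ at $-\log r$. Differentiating along $r=|q|^2(1-th)$ gives
\begin{equation}\label{lp}
\ell_n^p(h)=\ell(h)\quad\mbox{for polynomials $h$ of degree at most }2n-2m .
\end{equation}

{\it 1. The case $f\in C^1$.} We use Jackson's theorem in its simultaneous form \cite[Chapter 8]{DL}: for $\varphi\in C^1[-1,1]$ there are polynomials $q_n$ of degree at most $n$ with $n\|\varphi-q_n\|_\infty+\|\varphi'-q_n'\|_\infty\to0$. Take $\varphi=e^{-f/2}$ and put $f_n=f+\log q_n^2$. Then
$$|\Lambda_n(f)-\tilde\Lambda_n(f)-2\ell(f)|\le2n\|f_n\|_\infty+\|f_n'\|_\infty\to0,$$
and $S_n(f)\to Q(f)$ by (\ref{rate}) and (\ref{hold}). Next take $\varphi=f$. From (\ref{lp}) and $|\ell_n(h)|\le n\|h\|_\infty$ we get $\ell_n(f)\to\ell(f)$. All these estimates are uniform in $E$, and the last assertion follows.

{\it 2. Extension by convexity.} The functional $J_n(f)=\Lambda_n(f)-\Lambda_n(0)-d_n^0(f)$ is convex and nonnegative, and
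$$\log\frac{D_n[e^fw]}{Z_n(f)}-\ell_n(f)=\tfrac12S_n(f)+\tfrac12\big(J_n(f)-\tilde J_n(f)\big).$$
By Step 1, $J_n-\tilde J_n\to0$ on polynomials. Suppose that $J_n+\tilde J_n\le\const\|\cdot\|^2$ for some seminorm, uniformly in $n$. By convexity, $J_n$ and $\tilde J_n$ are then uniformly Lipschitz on bounded sets. So $J_n-\tilde J_n\to0$ on the closure of the polynomials, and Theorem 3 gives (\ref{single}) there.

In case (i) use the norm of $C^\beta[-1,1]$, with $\beta>1/2$ smaller than the exponent of $f$, so that $f$ is a limit of polynomials. We have $\frac{d^2}{dt^2}\Lambda_n(tf)=\|(I-\Pi)f\Pi\|_{HS}^2$, where $\Pi$ projects $L^2(e^{tf}w)$ onto the polynomials of degree less than $n$ (cf.\ \cite{BD}). If $A$ is a polynomial of degree $k$, then $(I-\Pi)A\Pi$ has rank at most $k$. By Jackson's theorem, the $(k+1)$th singular value of $(I-\Pi)f\Pi$ is thus at most $\const\,(k+1)^{-\beta}\|f\|$. The same holds for $\tw$, and the required bound follows.

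In case (ii), $\log\theta$ is smooth and periodic on $\R^g$. The functional $Q-S_n$ is nonnegative and vanishes at $p$, so its derivative there is zero:
\begin{equation}\label{der}
\tfrac12(d_n^p+\tilde d_n^p)(h)=nh(\infty)+Q(h,p)+\nabla\log\theta\big(nL+\Up(p)\big)\cdot\Up(h).
\end{equation}
This extends from smooth $h$ to all of $L^1(\rho)$, since $w+\tw\le\const\,d\rho/dx$. Taking $p=0$ and using Taylor's formula, we get
$$J_n(f)+\tilde J_n(f)\le S_n(f)+\const\,|\Up(f)|^2\le\const\,Q(f).$$
Polynomials are dense for the seminorm $Q^{1/2}$, by Lemma 2 and (\ref{hold}). This proves (ii) when $Q(f)<\infty$.

{\it 3. Case (ii) with $Q(f)=\infty$.} Fix $p$ as above. The space $\{A/q:\deg A<n\}$ contains the polynomials of degree less than $n-m$. Hence $d_n^p-d_{n-m}^0$ and $\tilde d_n^p-\tilde d_{n-m}^0$ are positive functionals. By (\ref{der}) their sum is bounded on $L^1(\rho)$ uniformly in $n$, and so each of them is. The same argument applies to $d_n^0-d^0_{n-m}$ and $\tilde d_n^0-\tilde d^0_{n-m}$. Thus $\ell_n^p-\ell_n$ is uniformly bounded on $L^1(\rho)$, and by (\ref{lp}) it tends to zero at every element.

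Now use $\Lambda_n(f)\ge\Lambda_n(p)+d_n^p(f-p)$, together with (\ref{exact}), (\ref{der}) and $\ell_n(p)\to\ell(p)$. The lower limit of the expression in (\ref{single}) is at least
$$Q(f,p)-\tfrac12Q(p)-\const\,|\Up(f-p)|\ \ge\ Q(f,p)-Q(p)-\const .$$
Here we used $|\Up(p)|^2\le\const\,Q(p)$, and the constants do not depend on $p$. By Lemma 2, applied to $f/2$, the supremum over $p\in\mathcal B$ is infinite. \eop

\head{Remark 7.1} For infinitely many gaps we do not know whether $Q(f)<\infty$ alone implies (\ref{single}). This question concerns only the quotient of the two determinants, since their product is covered by Theorem 3.

\section{Some special $\Theta$-formulae}

Taking $r=1$ in Theorem 2, we obtain for every compact set of positive length
$$
D_n[w]=D_n[\tw]=2^nC^{n^2}\theta(nL),\qquad h_n=2C^{2n+1}\frac{\theta((n+1)L)}{\theta(nL)},
$$
and the recurrence coefficients
$$a_n=\frac{h_n}{h_{n-1}}=C^2\,\frac{\theta((n+1)L)\,\theta((n-1)L)}{\theta(nL)^2}.$$
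Since $D_1[w]=|E|/2$ by (\ref{herg}), the case $n=1$ reads $\theta(L)=|E|/(4C)$.

Finally, let $E$ have finitely many gaps, and let $f=-\log r$ with $r$ positive on $E$ and $\deg r\le2n-1$. Apply Theorem 2 to $(\zeta-x)r(x)$, that is, to $f+\frac12p_\zeta$, and let $\zeta\downarrow1$. Then $G(\zeta)\to0$, $\omega(\zeta)\to0$ and $Q(f,p_\zeta)\to f(1)-f(\infty)$. The remaining factor $\exp(\frac18Q(p_\zeta)+\frac12\ell(p_\zeta))$ depends on neither $n$ nor $f$, and $D_1[w_+]=1$ shows that its limit is $1/(2\theta(L/2))$. We arrive at
\begin{multline}\label{last}
D_n[e^fw_+]=2^{n-1}C^{n(n-1)}\,\frac{\Theta\big((n-\frac12)L+\Up(f)\big)}{\Theta(\frac12L)}\\
\times\exp\Big((n-\tfrac12)f(\infty)+\tfrac12f(1)+\ell(f)+\tfrac12Q(f)\Big).
\end{multline}
The approximation used in Step 1 of Section 7 shows that (\ref{last}) holds, up to a factor $1+o(1)$, for every $f\in C^1[-1,1]$. For $f=0$ it is formula (\ref{CI}) of \cite{CL,CI}.

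\end{document}
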